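\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage{bbm}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

\newcommand{\mg}[1]{\mathcal{M}_{#1}}
\newcommand{\mgbar}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\kbar}{\bar{\mathbbm k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\title[The integral Chow ring of $\mgbar{1,3}$ by pushforward]
{The integral Chow ring of $\mgbar{1,3}$ by pushforward to $\mgbar{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

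\begin{document}

\begin{abstract}
We give a short proof of Bishop's presentation of the integral Chow ring of $\mgbar{1,3}$, and of the
vanishing of its first higher Chow group with $\ell$-adic coefficients. Pushing forward to $\mgbar{1,1}$
reduces the search for relations to six linear equations.
\end{abstract}

\maketitle

\section{Introduction}

When a stack $X$ is cut into a closed substack $Z$ and its complement $U$, the excision sequence
$$
\CH(Z)\rightarrow\CH(X)\rightarrow\CH(U)\rightarrow0
$$
supplies generators for $\CH(X)$. Relations are harder to find, because one has to determine the kernel of
the first map and extend the relations on $U$ across $Z$. This is known as the \textit{patching problem}.

We know of four computations of $\CH(\mgbar{1,3})$. Bishop \cite{Bis24} works through seven strata, six of
them in an auxiliary stack that contains cuspidal curves, and joins them using the patching lemma of
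\cite{DLV21}, the $\ell$-adic higher Chow groups of \cite{Lar21}, and the WDVV relations. Independently,
Battistella and Di Lorenzo \cite{BDL25a} show that $\mgbar{1,3}$ is an iterated weighted blow-up of one of
Smyth's compactifications, and apply the blow-up formula of \cite{AO25}. In \cite{BDL25b} the same authors
compute the Chow ring of a stack of Gorenstein curves by patching, and then compute and excise the loci of
elliptic singularities. Newman \cite{New25} obtains the ring from the first higher Chow groups of
$\mg{1,3}$. The last three papers also treat more than three markings, which we do not.

In this paper we find the relations by using the forgetful map
$$
\pi:\mgbar{1,3}\rightarrow\mgbar{1,1}.
$$
It is representable and proper, so $\pi_*$ is defined integrally and takes values in
$A=\CH(\mgbar{1,1})=\mathbb Z[\lambda_1]/(24\lambda_1^2)$. Excision shows that six classes span
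$\CH(\mgbar{1,3})$ over $A$, and their products are given by standard formulas. If we multiply a linear
relation among these classes by each of the six in turn and apply $\pi_*$, we get six linear equations in
$A$. Their solutions are the multiples of a single candidate relation. The candidate does hold, because
$12\lambda_1^3$ vanishes on the locus of curves with no separating node.

Thus the ring is computed without a patching lemma, a blow-up formula, a second moduli problem, or higher
Chow groups. Beyond standard facts about boundary divisors, the only geometric input is the classical equation
$y^2=x^4+a_2x^2+a_3x+a_4$ of a two-pointed genus one curve, which we derive. The same equation gives the
statement about higher Chow groups. We obtain all of the main theorem of \cite{Bis24}.

\begin{theorem*}
The ring $\CH(\mgbar{1,3})$ is the quotient of
$\mathbb Z[\lambda_1,\delta_{12},\delta_{13},\delta_{23},\delta_3]$ by the ten quadrics
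\begin{equation}\label{quadrics}
\begin{aligned}
&24\lambda_1^2,\qquad \delta_{12}\delta_{13},\qquad\delta_{12}\delta_{23},\qquad\delta_{13}\delta_{23},\\
&\delta_{ij}(\delta_{ij}+\delta_3+\lambda_1)\quad\text{for }ij=12,13,23,\\
&\delta_3(\delta_3+\delta_{12}+\lambda_1),\qquad
\delta_3(\delta_{12}-\delta_{13}),\qquad\delta_3(\delta_{12}-\delta_{23}),
\end{aligned}
\end{equation}
and the cubic
\begin{equation}\label{cubic}
12\lambda_1^2(\lambda_1+\delta_{12}+\delta_{13}-\delta_{23}+\delta_3).
\end{equation}
Moreover, $\CH(\mgbar{1,3},1;\mathbb Z_\ell)=0$.
\end{theorem*}

\subsection{Assumptions and notation}
The base field $\mathbbm k$ is any field in which $6$ is invertible, and $\ell$ is any prime invertible in
$\mathbbm k$. We write $\mathbb E$ for the Hodge line bundle and $\lambda_1=c_1(\mathbb E)$. The divisor
$\Delta_{ij}\subset\mgbar{1,3}$ consists of the curves with a node that cuts off a genus zero subcurve marked
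by exactly $p_i$ and $p_j$. The divisor $\Delta_3$ is defined in the same way with all three markings. Their
classes are $\delta_{ij}$ and $\delta_3$. The map $\pi$ forgets $p_2$ and $p_3$.

Each stack below is the quotient of a quasi-projective scheme by a linearized action of $\mathbb G_m$. Its
Chow groups and higher Chow groups are the equivariant ones of \cite{EG98}.

\subsection{Attribution}
Our strata are the stable parts of those used in \cite{BDL25b}. Their description inside weighted projective
stacks (Proposition \ref{quartic}) is a special case of results of Lekili and Polishchuk \cite{LP19}, and our
proof follows their method; see also \cite{Inc21}. The class $12\lambda_1^3$ is that of one of the tacnodal
points blown up in \cite{BDL25a}. Lemma \ref{divisible} is an integral variant of \cite[Lemma 2.4]{Bis24},
and Newman \cite{New25} reports a related integral vanishing statement for $\mgbar{1,n}$, $n\leq4$. Testing
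relations against intersection numbers is a familiar method with rational coefficients \cite{Fab90, Get97}.
Our contribution is to do this relative to $\mgbar{1,1}$, where it also determines the torsion
(Proposition \ref{pairing}).

\section{Excision techniques}

\begin{definition}
Let $L$ be the universal line bundle on $B\mathbb G_m$, and let $w_1,\dots,w_n$ be positive integers. The
\textit{weighted projective stack} $\mathcal P(w_1,\dots,w_n)$ is the complement of the zero section in the
total space of $\bigoplus_i L^{\otimes w_i}$. Its $i^{\text{th}}$ coordinate is a section of
$L^{\otimes w_i}$.
\end{definition}

In our examples $L$ will restrict to $\mathbb E$, so we also write $\lambda_1$ for $c_1(L)$. The total space
has Chow ring $\mathbb Z[\lambda_1]$, and pushforward along the zero section is multiplication by
$w_1\cdots w_n\lambda_1^n$. In particular, $\lambda_1$ generates the Chow ring of every open substack of
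$\mathcal P(w_1,\dots,w_n)$.

The rest of this section is needed only for the last sentence of the theorem. We use homotopy invariance,
the projective bundle formula, the equality $\CH(\Spec\kbar,1)=\kbar^*$, and the exact sequence
\begin{equation}\label{localization}
\CH(Z,1)\rightarrow\CH(X,1)\rightarrow\CH(U,1)\xrightarrow{\partial}\CH(Z)\rightarrow\CH(X)
\end{equation}
for $Z\subset X$ closed with complement $U$ \cite{Bl86, Bl94, EG98}.

\begin{lemma}\label{divisible}
Work over $\kbar$, and let $Z,X,U$ be as in \eqref{localization}.
\begin{enumerate}[label=(\alph*)]
\item If $\CH(X,1)$ is divisible and $\CH(Z)\rightarrow\CH(X)$ is injective, then $\CH(U,1)$ is divisible.
\item If $\CH(Z,1)$ and $\CH(U,1)$ are divisible and $\CH(Z)$ is finitely generated in each degree, then
$\CH(X,1)$ is divisible.
\item The group $\CH(\mathcal P(w_1,\dots,w_n),1)$ is divisible.
\end{enumerate}
\end{lemma}

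\begin{proof}
In (a) we have $\partial=0$ by exactness. In (b) we have $\partial=0$ because a finitely generated abelian
group has no nonzero divisible subgroup. Both claims follow, since quotients and extensions of divisible
groups are divisible. For (c), apply (a) to the zero section of the total space $X$ of
$\bigoplus_iL^{\otimes w_i}$, which has $\CH(X,1)=\kbar^*\otimes\mathbb Z[\lambda_1]$.
\end{proof}

\begin{definition}[\cite{Lar21}]
Let $K$ be Bloch's cycle complex of $X_{\kbar}$, so that $H_n(K)=\CH(X_{\kbar},n)$. Then
$\CH(X,n;\mathbb Z_\ell)$ is the $n^{\text{th}}$ homology group of the derived limit
$\widehat K=\lim_m K\otimes^{\mathbf L}\mathbb Z/\ell^m\mathbb Z$.
\end{definition}

\begin{lemma}\label{l-adic}
If $\CH(X_{\kbar},1)$ is divisible and $\CH(X_{\kbar})$ is finitely generated in each degree, then
$\CH(X,1;\mathbb Z_\ell)=0$.
\end{lemma}

\begin{proof}
Since $K\otimes^{\mathbf L}\mathbb Z/\ell^m\mathbb Z=\RHom(\mathbb Z/\ell^m\mathbb Z,K)[1]$, we have
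$\widehat K=\RHom(\mathbb Q_\ell/\mathbb Z_\ell,K)[1]$. This gives an exact sequence
$$
0\rightarrow\Ext^1(\mathbb Q_\ell/\mathbb Z_\ell,H_1(K))\rightarrow H_1(\widehat K)\rightarrow
\Hom(\mathbb Q_\ell/\mathbb Z_\ell,H_0(K))\rightarrow0.
$$
The left term is zero because divisible groups are injective. The right term is zero because $H_0(K)$ has no
nonzero divisible subgroup.
\end{proof}

\section{Describing the strata}\label{strata}

We take the following standard facts as known. The first is the Weierstrass form \cite[\S5.4]{EG98}. For the
others see \cite{Knu83}, or the exposition in \cite[Chapters XII--XIII]{ACG11}. As usual, $\psi_i$ is the
first Chern class of the cotangent line at $p_i$.

\begin{enumerate}[label=(F\arabic*)]
\item We have $\mgbar{1,1}\cong\mathcal P(4,6)$ with $L=\mathbb E$. Hence
$A:=\CH(\mgbar{1,1})=\mathbb Z[\lambda_1]/(24\lambda_1^2)$.
\item The forgetful map $\mgbar{1,n+1}\rightarrow\mgbar{1,n}$ is the universal curve, and it pulls
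$\mathbb E$ back to $\mathbb E$. In particular, $\pi$ is representable, flat, and projective, of relative
dimension two.
\item Gluing gives isomorphisms $\Delta_{ij}\cong\mgbar{1,2}$ and
$\Delta_3\cong\mgbar{1,1}\times\mgbar{0,4}$, compatible with $\mathbb E$. These divisors meet transversally.
The normal bundle of each is the tensor product of the tangent lines at the two glued points.
\item On $\mgbar{0,4}\cong\mathbb P^1$, each $\psi_i$ is the class $h$ of a rational point. On $\mgbar{1,1}$
we have $\psi_1=\lambda_1$. On $\mgbar{1,2}$, each $\psi_i$ is $\lambda_1$ plus the class of the divisor of
curves with a separating node.
\end{enumerate}
The equalities in (F4) come from isomorphisms of line bundles, so they hold integrally.

\begin{definition}
Let $\mathcal U_n\subset\mgbar{1,n}$ be the open substack of curves with no separating node, and let
$\Delta=\Delta_{12}\cup\Delta_{13}\cup\Delta_{23}\cup\Delta_3$.
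\end{definition}

The three divisors $\Delta_{ij}$ are pairwise disjoint, since the sets of markings on two rational tails of
a curve are nested or disjoint. So our strata are
\begin{equation}\label{stratification}
\mgbar{1,3}\setminus\Delta=\mathcal U_3,\qquad
\Delta\setminus\Delta_3\cong\mathcal U_2\sqcup\mathcal U_2\sqcup\mathcal U_2,\qquad
\Delta_3\cong\mgbar{1,1}\times\mathbb P^1.
\end{equation}

\begin{proposition}[Quartic form]\label{quartic}
Put $q(T)=T^4+a_2T^2+a_3T+a_4$.
\begin{enumerate}[label=(\alph*)]
\item $\mathcal U_2$ is the open substack of $\mathcal P(2,3,4)$, with coordinates $a_2,a_3,a_4$, on which
$q$ has no root of multiplicity three or more.
\item $\mathcal U_3$ is the open substack of $\mathcal P(1,2,2,3)$, with coordinates $x,y,a_2,a_3$, defined
by the same condition, where now $a_4=y^2-x^4-a_2x^2-a_3x$.
\end{enumerate}
In both cases $L$ restricts to $\mathbb E$.
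\end{proposition}

\begin{proof}[Proof of (a)]
Let $(C,p_1,p_2)$ be an object of $\mathcal U_2$ over a $\mathbbm k$-algebra $R$, and let $\omega$ be a
generator of its Hodge bundle. Each geometric fiber is smooth or is a cycle of one or two rational curves, so
$\omega$ trivializes $\omega_{C/R}$. By stability $D=p_1+p_2$ is ample. By duality on the fibers,
$H^1(C,\mathcal O(nD))=0$ for $n\geq1$.

Let $V_n=H^0(C,\mathcal O(nD))$, so that $V_0=R$. Take local equations $u_i$ for $p_i$ with $du_i=\omega$
along $p_i$. The \textit{leading coefficients} of $f\in V_n$ are $c_i=(u_i^nf)(p_i)\in R$ for $i=1,2$; they do
not depend on the choice of $u_i$. They give an exact sequence
$$
0\rightarrow V_{n-1}\rightarrow V_n\rightarrow R^2\rightarrow H^1(C,\mathcal O((n-1)D)).
$$
Thus $V_n/V_{n-1}=R^2$ for $n\geq2$. For $n=1$ the last map is the sum of residues
$R^2\rightarrow H^1(C,\omega_{C/R})=R$, so $V_1/V_0$ is the submodule $c_1+c_2=0$.

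Choose $x\in V_1$ with leading coefficients $(-1,1)$, and $y\in V_2$ with leading coefficients $(1,-1)$.
Since $2$ is invertible, $x^n$ and $x^{n-2}y$ form a basis of $V_n/V_{n-1}$ for $n\geq2$. In particular
$y^2-x^4$, which lies in $V_3$, is a unique linear combination of $1,x,x^2,x^3,y,xy$. We are free to add an
element of $R+Rx$ to $y$ and an element of $R$ to $x$. Completing the square fixes the first choice, and
removing the $x^3$ term fixes the second. Hence there is exactly one pair $(x,y)$ satisfying an equation of
the form $y^2=q(x)$. Writing $z$ for $1\in V_1$, our bases show that
\begin{equation}\label{model}
C=\Proj\bigoplus_{n\geq0}V_n=\Proj\frac{R[x,y,z]}{(y^2-x^4-a_2x^2z^2-a_3xz^3-a_4z^4)}.
\end{equation}
The markings $p_1$ and $p_2$ are given by $z=0$ with $y=x^2$ and $y=-x^2$, respectively. Also $\omega=dx/y$,
since both forms generate $\omega_{C/R}$ and they agree along $p_1$.

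Conversely, for any $a_2,a_3,a_4\in R$ the right side of \eqref{model} is a flat double cover of
$\mathbb P^1_R$, \'etale over $z=0$. Its geometric fibers are connected and reduced of arithmetic genus one,
and $dx/y$ generates its dualizing sheaf. With respect to this form, $x$ and $y$ have the leading
coefficients prescribed above. A geometric fiber is at worst nodal exactly when $q$ has no root of
multiplicity three or more. Such a fiber is stable because $D$ is ample and the dualizing sheaf is trivial.
It has no separating node, because the dualizing sheaf would have degree $-1$ on a rational tail.

These two constructions are mutually inverse and commute with base change. They identify the
$\mathbb G_m$-torsor of generators of $\mathbb E$ over $\mathcal U_2$ with the stated open subset of
$\mathbb A^3$. Replacing $\omega$ by $s\omega$ replaces $x,y,a_i$ by $s^{-1}x,s^{-2}y,s^{-i}a_i$. So
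$x\omega$, $y\omega^2$, and $a_i\omega^i$ do not depend on $\omega$, and are sections of $\mathbb E$,
$\mathbb E^{\otimes2}$, and $\mathbb E^{\otimes i}$. Taking the quotient by $\mathbb G_m$ gives (a).
\end{proof}

\begin{proof}[Proof of (b)]
Adding a third marking and stabilizing preserves the existence of a separating node. On a curve without one,
it creates a separating node exactly when the new point is $p_1$ or $p_2$. By (F2), $\mathcal U_3$ is
therefore the complement of the two sections in the universal curve over $\mathcal U_2$. By \eqref{model}
this is the affine curve $y^2=q(x)$, and we may solve this equation for $a_4$.
\end{proof}

\begin{proposition}\label{strata Chow}
The strata have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The rings $\CH(\mathcal U_2)$ and $\CH(\mathcal U_3)$ are generated by $\lambda_1$, and
$12\lambda_1^3=0$ in $\CH(\mathcal U_3)$.
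\item Over $\kbar$, the groups $\CH(\mathcal U_2,1)$, $\CH(\mathcal U_3,1)$, and $\CH(\Delta_3,1)$ are
divisible.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (a)]
Generation follows from Proposition \ref{quartic}. Consider the section $(y-x^2,a_2,a_3)$ of
$\mathbb E^{\otimes2}\oplus\mathbb E^{\otimes2}\oplus\mathbb E^{\otimes3}$. At a zero of this section we would
have $a_4=0$, and so $q=T^4$. It therefore has no zero on $\mathcal U_3$, and the top Chern class
$12\lambda_1^3$ vanishes.
\end{proof}

\begin{proof}[Proof of (b)]
For $\Delta_3$, use Lemma \ref{divisible}(c) and the projective bundle formula. For $n=2,3$, let $Z_n$ be the
reduced complement of $\mathcal U_n$ in its weighted projective stack $\mathcal P$. By Lemma
\ref{divisible}(a) and (c), it suffices to show that $\CH(Z_n)\rightarrow\CH(\mathcal P)$ is injective.

The excluded quartics are
$$
q(T)=(T-t)^3(T+3t)=T^4-6t^2T^2+8t^3T-3t^4.
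$$
So $Z_2$ is the single point $(-6,8,-3)$. The points of $Z_3$ satisfy $y^2=(x-t)^3(x+3t)$, so $Z_3$ is the
image of the smooth conic $v^2=(x-t)(x+3t)$ in $\mathbb P^2$ under
$$
[x:t:v]\longmapsto(x,y,a_2,a_3)=\bigl(x,\,(x-t)v,\,-6t^2,\,8t^3\bigr).
$$
All these points have trivial stabilizer. Indeed, if $t\neq0$ then the coordinates $a_2,a_3$ of coprime weight
are nonzero, and at a point of the conic with $t=0$ the coordinate $x$ of weight one is nonzero.

Thus $Z_2$ is an ordinary point, and $Z_3$ is an ordinary integral projective curve dominated by
$\mathbb P^1$. Each nonzero group $\CH_i(Z_n)$ is therefore cyclic, generated by the class of a point or of
$Z_3$. That generator has positive degree in the projective coarse space of $\mathcal P$, so its image in
$\CH(\mathcal P)$ has infinite order. This proves injectivity.
\end{proof}

\section{Computing $\CH(\mgbar{1,3})$ by pushforward}

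We regard $\CH(\mgbar{1,3})$ as an $A$-algebra through $\pi^*$, and we set $\sigma=\delta_{12}\delta_3$.

\begin{lemma}\label{easy relations}
The quadrics \eqref{quadrics} vanish in $\CH(\mgbar{1,3})$. The class $\sigma$ is the pushforward of
$h\in\CH(\Delta_3)$, and $\pi_*\sigma=1$.
\end{lemma}

\begin{proof}
The first line of \eqref{quadrics} vanishes by (F1) and the disjointness of the $\Delta_{ij}$. By (F3) and
(F4) we have
$$
\delta_{ij}|_{\Delta_{ij}}=-(\lambda_1+\delta_3)|_{\Delta_{ij}},\qquad
\delta_{ij}|_{\Delta_3}=h,\qquad
\delta_3|_{\Delta_3}=-\lambda_1-h.
$$
So each remaining quadric is the class of a divisor times a class that restricts to zero on that divisor, and
it vanishes by the projection formula. The middle equality also shows that $\sigma$ is the pushforward of $h$.
On $\Delta_3\cong\mgbar{1,1}\times\mathbb P^1$ the map $\pi$ is the first projection, so $\pi_*\sigma=1$.
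\end{proof}

The quadrics formally imply the following multiplication table, in which $ij\neq kl$ and $\delta$ is any of
the four boundary classes:
\begin{equation}\label{table}
\begin{aligned}
\delta_{ij}\delta_{kl}&=0,&\qquad\delta_{ij}\delta_3&=\sigma,&\qquad\delta^2&=-\sigma-\lambda_1\delta,\\
\sigma\delta_{ij}&=0,&\sigma\delta_3&=-\lambda_1\sigma,&\sigma^2&=0.
\end{aligned}
\end{equation}
The first row restates nine of the quadrics. For the second, note that
$\sigma\delta_{ij}=\delta_3\delta_{kl}\delta_{ij}=0$ and
$\sigma\delta_3=\delta_{12}(-\sigma-\lambda_1\delta_3)=-\lambda_1\sigma$.

\begin{lemma}\label{generators}
The kernel of $\CH(\mgbar{1,3})\rightarrow\CH(\mathcal U_3)$ is spanned over $A$ by
$\delta_{12},\delta_{13},\delta_{23},\delta_3,\sigma$. These five classes together with $1$ span
$\CH(\mgbar{1,3})$. Both $\CH(\Delta)$ and $\CH(\mgbar{1,3})$ are finitely generated in each degree.
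\end{lemma}

\begin{proof}
We apply excision twice to \eqref{stratification}, viewing all groups as $\mathbb Z[\lambda_1]$-modules. The
module $\CH(\Delta_3)$ is generated by $1$ and $h$, and $\CH(\mathcal U_2)$ and $\CH(\mathcal U_3)$ are
generated by $1$ by Proposition \ref{strata Chow}(a). So $\CH(\Delta)$ is generated by $[\Delta_3]$, $h$, and
the three $[\Delta_{ij}]$. The kernel in question is the image of $\CH(\Delta)$, and the quotient by it is
$\CH(\mathcal U_3)$.
\end{proof}

It remains to find the linear relations among the six spanning classes. Put
$$
\theta=\lambda_1+\delta_{12}+\delta_{13}+\delta_{23}+\delta_3.
$$
Modulo $24\lambda_1^2$, the cubic \eqref{cubic} equals $12\lambda_1^2\theta$.

\begin{proposition}\label{pairing}
Let $a,b_{12},b_{13},b_{23},b,c\in A$, and suppose that
$$
\rho=a+b_{12}\delta_{12}+b_{13}\delta_{13}+b_{23}\delta_{23}+b\delta_3+c\sigma
$$
is zero in $\CH(\mgbar{1,3})$. Then
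$$
c=0,\qquad b_{12}=b_{13}=b_{23}=b,\qquad 2b=0,\qquad a=\lambda_1b.
$$
That is, the expression $\rho$ agrees term by term with $b\theta$, where $2b=0$.
\end{proposition}

\begin{proof}
The map $\pi_*$ is $A$-linear and sends $\sigma$ to $1$. It lowers codimension by two, so it kills $1$ and
the four boundary classes. Using \eqref{table}, we get
\begin{align*}
0&=\pi_*(\rho)=c,\\
0&=\pi_*(\rho\,\delta_{ij})=b-b_{ij}\qquad\text{for }ij=12,13,23,\\
0&=\pi_*(\rho\,\delta_3)=b_{12}+b_{13}+b_{23}-b-\lambda_1c,\\
0&=\pi_*(\rho\,\sigma)=a-\lambda_1b.
\end{align*}
Read in order, these give the four conclusions.
\end{proof}

\begin{theorem}\label{main}
The classes $\lambda_1,\delta_{12},\delta_{13},\delta_{23},\delta_3$ generate $\CH(\mgbar{1,3})$, and
\eqref{quadrics} and \eqref{cubic} generate the ideal of relations. Moreover,
$\CH(\mgbar{1,3},1;\mathbb Z_\ell)=0$.
\end{theorem}

\begin{proof}
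Let $B$ be the polynomial ring on the five generators modulo \eqref{quadrics}. It is an $A$-algebra, and by
\eqref{table} it is spanned over $A$ by $1,\delta_{12},\delta_{13},\delta_{23},\delta_3,\sigma$. Lemmas
\ref{easy relations} and \ref{generators} give a surjection $B\rightarrow\CH(\mgbar{1,3})$. By Proposition
\ref{pairing}, each element of its kernel is $b\theta$ for some $b\in A$ with $2b=0$. The elements of
$A=\mathbb Z[\lambda_1]/(24\lambda_1^2)$ killed by $2$ are the multiples of $12\lambda_1^2$. So the kernel is
contained in the ideal $(12\lambda_1^2\theta)$.

For the reverse inclusion, recall from Proposition \ref{strata Chow}(a) that $12\lambda_1^3$ restricts to
zero on $\mathcal U_3$. By Lemma \ref{generators} there is then a relation $\rho=0$ as in Proposition
\ref{pairing}, homogeneous of degree three, with $a=12\lambda_1^3$. The proposition says that $\rho=b\theta$,
where $b$ has degree two and $\lambda_1b=12\lambda_1^3$ in $A$. Multiplication by $\lambda_1$ is a bijection
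from the degree two part of $A$ to the degree three part, so $b=12\lambda_1^2$. Hence $12\lambda_1^2\theta$
lies in the kernel. This proves the presentation.

Finally, work over $\kbar$. By Proposition \ref{strata Chow}(b), each stratum in \eqref{stratification} has
divisible first higher Chow group. The Chow groups of $\Delta_3$, $\Delta$, and $\mgbar{1,3}$ are finitely
generated in each degree, by (F1) and Lemma \ref{generators}. Applying Lemma \ref{divisible}(b) to
$\Delta_3\subset\Delta$ and then to $\Delta\subset\mgbar{1,3}$ shows that $\CH(\mgbar{1,3},1)$ is divisible.
Lemma \ref{l-adic} now gives $\CH(\mgbar{1,3},1;\mathbb Z_\ell)=0$.
\end{proof}

\begin{note}
The proof also gives the module structure:
$$
\CH(\mgbar{1,3})=A\oplus A\delta_{12}\oplus A\delta_{13}\oplus A\delta_{23}\oplus A\sigma
\oplus\frac{A}{(12\lambda_1^2)}\,\theta,
$$
where the first five summands are free.
\end{note}

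\begin{note}
The equation $2b=0$ has a geometric source. The fiber of $\pi$ over a smooth elliptic curve $E$ is the blow-up
of $E\times E$ at the origin. The four boundary divisors cut out the exceptional curve and the strict
transforms of the two axes and the diagonal. The intersection matrix of these four curves has determinant
$-2$, and this is what leaves room for a relation with coefficient $12=24/2$.
\end{note}

\begin{thebibliography}{BDL25b}

\bibitem[ACG11]{ACG11}
Arbarello, Cornalba, and Griffiths, \textit{Geometry of algebraic curves, Volume II}, Grundlehren Math. Wiss.
268, Springer, 2011.

\bibitem[AO25]{AO25}
Arena and Obinna, \textit{The integral Chow ring of weighted blow-ups}, Algebra Number Theory \textbf{19}
(2025), 1231--1258.

\bibitem[BDL25a]{BDL25a}
Battistella and Di Lorenzo, \textit{Wall-crossing integral Chow rings of $\mgbar{1,n\leq4}$}, Forum Math.
Sigma \textbf{13} (2025), e196; arXiv:2402.14644.

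\bibitem[BDL25b]{BDL25b}
Battistella and Di Lorenzo, \textit{Integral Chow rings of modular compactifications of $\mg{1,n\leq6}$},
arXiv:2505.04587.

\bibitem[Bis24]{Bis24}
Bishop, \textit{The integral Chow ring of $\mgbar{1,3}$}, arXiv:2402.05020.

\bibitem[Bl86]{Bl86}
Bloch, \textit{Algebraic cycles and higher $K$-theory}, Adv. Math. \textbf{61} (1986), 267--304.

\bibitem[Bl94]{Bl94}
Bloch, \textit{The moving lemma for higher Chow groups}, J. Algebraic Geom. \textbf{3} (1994), 537--568.

\bibitem[DLV21]{DLV21}
Di Lorenzo and Vistoli, \textit{Polarized twisted conics and moduli of stable curves of genus two},
arXiv:2103.13204.

\bibitem[EG98]{EG98}
Edidin and Graham, \textit{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[Fab90]{Fab90}
Faber, \textit{Chow rings of moduli spaces of curves I: The Chow ring of $\mgbar{3}$}, Ann. of Math.
\textbf{132} (1990), 331--419.

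\bibitem[Get97]{Get97}
Getzler, \textit{Intersection theory on $\mgbar{1,4}$ and elliptic Gromov--Witten invariants}, J. Amer. Math.
Soc. \textbf{10} (1997), 973--998.

\bibitem[Inc21]{Inc21}
Inchiostro, \textit{Moduli of genus one curves with two marked points as a weighted blow-up},
arXiv:2109.06451.

\bibitem[Knu83]{Knu83}
Knudsen, \textit{The projectivity of the moduli space of stable curves, II and III}, Math. Scand. \textbf{52}
(1983), 161--199 and 200--212.

\bibitem[Lar21]{Lar21}
Larson, \textit{The integral Chow ring of $\overline M_2$}, Algebr. Geom. \textbf{8} (2021), 286--318;
arXiv:1904.08081.

\bibitem[LP19]{LP19}
Lekili and Polishchuk, \textit{A modular compactification of $\mg{1,n}$ from $A_\infty$-structures}, J. Reine
Angew. Math. \textbf{755} (2019), 151--189; arXiv:1408.0611.

\bibitem[New25]{New25}
Newman, \textit{The first higher Chow groups of $\mg{1,n}$ for $n\leq4$}, arXiv:2508.20264.

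\end{thebibliography}

\end{document}
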